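\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\zq}{\mathfrak z_q}
\newcommand{\calO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfr}{\mathbf r}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\DS}{\mathsf{DS}}
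\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\tI}{\widetilde{\mathrm I}}
\newcommand{\tIV}{\widetilde{\mathrm{IV}}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Completeness of the DBSFs of $q$-MZVs]
{Completeness of the Double Shuffle Relations of $q$-Analogs of Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao proved double shuffle relations (DBSFs) and duality relations for several types of $q$-analogs of multiple zeta values ($q$-MZVs), and found that they miss some linear relations when the weight and depth are bounded. We prove three converses to his double shuffle theorem. They hold in all weights and do not use duality. First, every $\Q$-linear relation of weight at most $w$ is, in a unique way, an infinite sum of explicit DBSFs of weight at most $w$. Second, if words are read as polynomials, then all relations are locally uniform limits of DBSFs on a star-shaped domain if and only if the domain omits the point $-1$. The obstruction at $-1$ shows that a duality relation of weight $8$ does not follow from any finite number of DBSFs. Third, the $q$-MZVs are the only nonnegative solutions of the DBSFs. Thus Zhao's conjecture on type I $q$-MZVs holds for convergent sums of DBSFs and for nonnegative solutions. Its form with finite sums remains open.
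\end{abstract}

\maketitle

\section{Introduction}

The multiple zeta values (MZVs) are the real numbers
\[
\zeta(s_1,\dots,s_d)=\sum_{k_1>\dots>k_d>0}\frac1{k_1^{s_1}\cdots k_d^{s_d}}
\qquad(s_j\in\N,\ s_1\ge2).
\]
Their study goes back to Euler. A product of two of them can be expanded either as a series or as an iterated integral, and comparing the two results gives the double shuffle relations (DBSFs). After regularization these are expected to give all $\Q$-linear relations among MZVs \cite{IKZ}.

The same question can be asked for the $q$-analogs ($q$-MZVs)
\[
\zq^{(t_1,\dots,t_d)}[s_1,\dots,s_d]=\sum_{k_1>\dots>k_d>0}\ \prod_{j=1}^d\frac{q^{k_jt_j}}{(1-q^{k_j})^{s_j}}.
\]
Here $t_j=s_j-1$ gives the values of type I and $t_j=s_j$ gives those of type II. Takeyama \cite{Tak} found DBSFs for type I, and Castillo Medina, Ebrahimi-Fard and Manchon \cite{CEM} found them for another type. Zhao \cite{Zhao} proved DBSFs and duality relations uniformly for all the types in Table~\ref{tab:types} below. He then compared them with the relations found numerically. For type I the DBSFs were enough up to weight 7, and he conjectured that they always are \cite[Conjecture~10.2]{Zhao}. For the other types he needed duality as well, and some relations were still missing. A part of this deficiency disappeared when he increased the weight and depth.

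Since then, Bachmann and K\"uhn \cite{BK} have determined the dimensions of the spaces of $q$-MZVs up to weight 7, in their normalization of the weight. Hirose, Maesaka and Watanabe \cite{HMW} have proved relations which reduce the number of generators. Further families, which are expected to be complete, are given by Hirose \cite{Hir} and, for multiple Eisenstein series, by Bachmann, Kanno and Maesaka \cite{BKM}. None of these papers proves the completeness of a family in all weights.

In this paper we show that the DBSFs alone give every relation, for all of Zhao's types, once limits are allowed. We also determine which limits are needed. The simplest version is Theorem~\ref{thm:series}. It expands each relation of weight at most $w$ uniquely as an infinite sum of explicit DBSFs of weight at most $w$. So only the depth has to be increased, and duality is not needed.

Our main result is analytic. We read a word $\rho^{a_1}y^{b_1}\cdots\rho^{a_\ell}y^{b_\ell}$ as a monomial in $2\ell$ commuting variables, each ranging over a domain $\Omega\subset\CC$ that is star-shaped with respect to $0$. \emph{All relations among $q$-MZVs are locally uniform limits of combinations of DBSFs, with $\ell$ bounded, if and only if $-1\notin\Omega$} (Theorem~\ref{thm:slit} and Corollary~\ref{cor:main}). When $-1\in\Omega$, the duality relation
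\begin{equation}\label{eq:wt8}
\zq^{\rm II}[5,3]=\zq^{\rm II}[1,0,0,1,0,0,0,0]
\end{equation}
is not such a limit. In fact \eqref{eq:wt8} does not lie in the ideal generated by the DBSFs of all weights and depths. Zhao's tables show that duality is needed within a bounded range, and our result shows that enlarging the range can never replace it.

There is also a converse that involves no limits. By Theorem~\ref{thm:positive}, a real solution of the DBSFs that is nonnegative on the words of type I agrees on them with $\zq$ for some $0\le q<1$. The same is true for type II. Such a solution therefore satisfies every relation of that type.

We use the description of the two products by partitions due to Bachmann \cite{Bac} and Bachmann and van Ittersum \cite{BvI}. The obstruction at $-1$ is built from the Betti double shuffle group of Enriquez and Furusho \cite{EF1,EF3}. The moment argument in Section~\ref{sec:positive} is modeled on de Finetti type theorems such as Gnedin's \cite{Gne}.

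\section{Words and partitions}

Let $\fA=\Q\oplus\rho\,\Q\langle\rho,y\rangle\,y$. For polynomials $f_1,\dots,f_d$ with $f_1(0)=0$ we write $[f_1|\cdots|f_d]=f_1(\rho)y\cdots f_d(\rho)y$ and set
\[
\zq[f_1|\cdots|f_d]=\sum_{k_1>\dots>k_d>0}\ \prod_{j=1}^d f_j\Big(\frac{q^{k_j}}{1-q^{k_j}}\Big),\qquad \zq[1]=1 .
\]
The letter $\rho^t(1+\rho)^{s-t}$ produces the factor $q^{kt}/(1-q^k)^s$. So the types in \cite{Zhao}, with nonnegative arguments, correspond to the choices of letters in Table~\ref{tab:types}. There we put $z_k=\rho^{k-1}(1+\rho)$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}\hline
Type & First letter & Other letters\\ \hline
I & $z_k\ (k\ge2)$ & $z_k\ (k\ge1)$\\ \hline
$\tI$ & $\rho,\ z_k\ (k\ge2)$ & $\rho,\ z_k\ (k\ge1)$\\ \hline
II & $\rho^k\ (k\ge1)$ & $\rho^k\ (k\ge0)$\\ \hline
III & $\rho(1+\rho)^{k}\ (k\ge0)$ & $(1+\rho)^k\ (k\ge0)$\\ \hline
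$\tIV$ & $\rho,\ z_k\ (k\ge2)$ & $\rho^k\ (k\ge0)$\\ \hline
G & $\rho^j(1+\rho)^k\ (j\ge1,\ k\ge0)$ & $\rho^j(1+\rho)^k\ (j,k\ge0)$\\ \hline
\end{tabular}
\medskip
\caption{The types of $q$-MZVs.}\label{tab:types}
\end{table}

Every row except the first spans $\fA$. Types I, IV and O span subspaces. Unless a type is named, a \emph{word} means a monomial in $\fA$, that is, a word of type II.

The stuffle product $*$ is the quasi-shuffle product in the letters $\rho^ky$ $(k\ge0)$, where merging two letters adds their exponents. The shuffle product has unit $1$ and is given by
\[
y\bfu\sha\bfv=\bfu\sha y\bfv=y(\bfu\sha\bfv),\qquad
\rho\bfu\sha\rho\bfv=\rho(\bfu\sha\rho\bfv+\rho\bfu\sha\bfv+\bfu\sha\bfv).
\]
It is thus the quasi-shuffle product in the letters $\rho y^k$ $(k\ge0)$. The products for the other types are these two products written in other spanning sets. Let $\bfu\mapsto\bfu^\vee$ be the anti-automorphism exchanging $\rho$ and $y$. Quasi-shuffle products commute with reversal, so $(\bfu*\bfv)^\vee=\bfu^\vee\sha\bfv^\vee$ (see also \cite{EMS}). Zhao's results \cite[Theorems 5.1, 7.6 and 8.3]{Zhao} say that
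\begin{equation}\label{eq:Zhao}
\zq[\bfu*\bfv]=\zq[\bfu]\,\zq[\bfv]=\zq[\bfu\sha\bfv],\qquad \zq[\bfu^\vee]=\zq[\bfu].
\end{equation}

\begin{defn}
A \emph{relation} is an element $\bff\in\fA$ with $\zq[\bff]=0$ in $\Q[\![q]\!]$. A \emph{DBSF} is an element $\bfu*\bfv-\bfu\sha\bfv$. We denote by $\fJ$ the ideal of $(\fA,*)$ generated by the DBSFs. A \emph{solution of the DBSFs} is a linear map $\chi:\fA\to\CC$ with $\chi(1)=1$ that is multiplicative for both products. The word $\bfw=\rho^{a_1}y^{b_1}\cdots\rho^{a_\ell}y^{b_\ell}$, where $a_i,b_i\ge1$, has \emph{weight} $\sum a_i$, \emph{depth} $\sum b_i$ and \emph{height} $\hgt\bfw=\ell$. The weight and height of an element of $\fA$ are the maxima over its words.
\end{defn}

Let $\gl$ be a partition with distinct parts $m_1>\dots>m_\ell$ of multiplicities $n_1,\dots,n_\ell$. We put $\hgt\gl=\ell$, $|\gl|=\sum m_in_i$ and $d_i=m_i-m_{i+1}$, where $m_{\ell+1}=0$. We regard the word $\bfw$ above as the function on partitions given by
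\[
\bfw(\gl)=\prod_{i=1}^\ell\binom{n_i-1}{a_i-1}\binom{d_i-1}{b_i-1}
\]
if $\hgt\gl=\ell$, and by $0$ otherwise. This identifies $\fA$ with the functions that are polynomial in the $m_i,n_i$ in each height and vanish in large height. We write $\ga\cup\gb$ for the union of two partitions and $\ga+\gb$ for their termwise sum. These operations are exchanged by conjugation, and both are subadditive for the height. The next lemma is known; compare \cite[Theorem~3.3]{Zhao} and \cite[Section~2]{BvI}.

\begin{lem}\label{lem:part}
For $\bfu,\bfv\in\fA$ we have $\zq[\bfu]=\sum_\gl\bfu(\gl)q^{|\gl|}$ and
\begin{equation}\label{eq:conv}
(\bfu*\bfv)(\gl)=\sum_{\ga\cup\gb=\gl}\bfu(\ga)\bfv(\gb),\qquad
(\bfu\sha\bfv)(\gl)=\sum_{\ga+\gb=\gl}\bfu(\ga)\bfv(\gb).
\end{equation}
\end{lem}

\begin{proof}
Let $\bfw=\rho^{s_1}y\cdots\rho^{s_d}y$ and let $T_1,T_2,\dots$ be variables. Expanding the factors with $s_j>0$ and counting the possible indices for those with $s_j=0$, we get
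\[
\sum_{k_1>\dots>k_d>0}\ \prod_{j=1}^d\Big(\frac{T_{k_j}}{1-T_{k_j}}\Big)^{s_j}=\sum_\gl\bfw(\gl)\prod_iT_{m_i}^{n_i}.
\]
Setting $T_k=q^k$ gives the first claim. The left side is multiplicative for $*$, which gives the first formula in \eqref{eq:conv}. Conjugating $\gl$ reverses the sequence $(n_1,d_1,\dots,n_\ell,d_\ell)$, so it corresponds to $\bfw\mapsto\bfw^\vee$. This gives the second formula.
\end{proof}

\section{Infinite sums of DBSFs}

Put $\bfw_\gl=\rho^{n_1}y^{d_1}\cdots\rho^{n_\ell}y^{d_\ell}$. This is a bijection from partitions to words, and the weight of $\bfw_\gl$ is the number of parts of $\gl$. Clearly
\begin{equation}\label{eq:tri}
\bfw_\gl(\gl)=1,\qquad \bfw_\gl(\mu)=0\quad\text{if }\mu\ne\gl\text{ and }|\mu|\le|\gl|.
\end{equation}

\begin{defn}\label{def:split}
Let $\gl$ have at least two parts. If $\hgt\gl\ge2$, let $\gb$ consist of all its parts equal to $m_1$. If $\hgt\gl=1$, let $\gb$ consist of one part $m_1$. Write $\gl=\ga\cup\gb$ and set
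\[
\gl'=\ga+\gb,\qquad \bfr_\gl=\bfw_\ga*\bfw_\gb-\bfw_\ga\sha\bfw_\gb .
\]
\end{defn}

The partition $\gl'$ has the same size as $\gl$ and fewer parts. Moreover
\begin{equation}\label{eq:ht}
\hgt\gl'\le\hgt\ga+\hgt\gb=\max(\hgt\gl,2).
\end{equation}
By \eqref{eq:conv} and \eqref{eq:tri},
\begin{equation}\label{eq:lead}
\bfr_\gl=\bfw_\gl-\bfw_{\gl'}+(\text{words $\bfw_\mu$ with }|\mu|>|\gl|).
\end{equation}
Hence a given word occurs in only finitely many $\bfr_\gl$, and any infinite sum $\sum k_\gl\bfr_\gl$ makes sense as a formal series of words.

\begin{thm}\label{thm:series}
Every relation $\bff$ has a unique expansion $\bff=\sum_\gl k_\gl\bfr_\gl$ with $k_\gl\in\Q$. If $\bff$ has weight at most $w$, then only partitions with at most $w$ parts occur, so that only DBSFs of weight at most $w$ are used. If $\bff$ has integer coefficients, then all $k_\gl$ are integers.
\end{thm}

\begin{proof}
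Order the partitions by increasing size and, within each size, by decreasing number of parts. By \eqref{eq:lead}, the family consisting of $1$, the words $\bfw_{(N)}=\rho y^N$ and the $\bfr_\gl$ is unitriangular over $\Z$ with respect to the words. So every $\bff\in\fA$ has a unique expansion
\[
\bff=c_0+\sum_{N\ge1}c_N\,\rho y^N+\sum_\gl k_\gl\bfr_\gl ,
\]
obtained by repeatedly removing the first word that occurs. It is integral if $\bff$ is. Neither product increases the total number of $\rho$'s, so the weight of $\bfr_\gl$ is at most that of $\bfw_\gl$. Therefore no word of weight greater than $w$ appears in this process.

We have $\zq[\bfw_\gl]=q^{|\gl|}+O(q^{|\gl|+1})$, so $\zq$ may be applied term by term. It kills each $\bfr_\gl$. If $\bff$ is a relation, then $c_0+\sum c_N\zq[\rho y^N]=0$, and all $c_N$ vanish.
\end{proof}

For example,
\[
\bfr_{(1,1,1)}=\rho^3y-\rho y\rho y-\rho^2y^2-\rho^2y\rho y,\qquad
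\bfr_{(2,1)}=\rho y\rho y-\rho y^3+\rho^2y^2+\rho y\rho y^2 .
\]
The expansion of the duality relation $\rho^3y-\rho y^3$ begins with $\bfr_{(1,1,1)}+\bfr_{(2,1)}$, and its other terms have $|\gl|\ge5$.

\section{Convergence domain for sums of DBSFs}

We now identify the word $\rho^{a_1}y^{b_1}\cdots\rho^{a_j}y^{b_j}$ with the monomial $\rho_1^{a_1}y_1^{b_1}\cdots\rho_j^{a_j}y_j^{b_j}$ in commuting variables. An element of $\fA$ then has one polynomial component for each height $j$.

\begin{defn}
Let $\Omega\subset\CC$ be a domain. A sequence in $\fA$ \emph{converges on $\Omega$} to $\bff$ if its heights are bounded and, for each $j$, its components of height $j$ converge to that of $\bff$ locally uniformly on $\Omega^{2j}$. We write $\DS_\ell$ for the $\Q$-span of the DBSFs $\bfu*\bfv-\bfu\sha\bfv$ with $\hgt\bfu+\hgt\bfv\le\ell$.
\end{defn}

``Star-shaped'' will always refer to the center $0$. The largest star-shaped domain omitting $-1$ is the slit plane $\Omega_0=\CC\setminus(-\infty,-1]$. The substitution
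\[
t_i=\frac{\rho_i}{1+\rho_i},\qquad x_i=\frac{y_i}{1+y_i}
\]
maps $\Omega_0$ onto $D=\CC\setminus[1,\infty)$. Let $\calO_\ell$ be the direct sum, over $0\le j\le\ell$, of the spaces of holomorphic functions on $D^{2j}$ that are divisible by all the variables. It is a Fr\'echet space.

For a partition $\gl$ let $\delta_\gl=\prod t_i^{n_i}x_i^{d_i}$, and let $F(\gl)$ be the coefficient of $\delta_\gl$ in the Taylor series of $F\in\calO_\ell$. For words this agrees with our earlier notation, because $\rho^a=\sum_{n\ge1}\binom{n-1}{a-1}t^n$. We extend both products by \eqref{eq:conv}, so that
\[
\delta_\ga*\delta_\gb=\delta_{\ga\cup\gb},\qquad \delta_\ga\sha\delta_\gb=\delta_{\ga+\gb}.
\]
By Runge's theorem on $\Omega_0$, the words of height at most $\ell$ span a dense subspace of $\calO_\ell$. By Runge's theorem on $D$, so do the $\delta_\gl$ with $\hgt\gl\le\ell$.

\begin{lem}\label{lem:cont}
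Let $G$ be a word or a monomial $\delta_\gb$, of height at most $\ell''$. Then $F\mapsto F*G$ and $F\mapsto F\sha G$ are continuous maps from $\calO_{\ell'}$ to $\calO_{\ell'+\ell''}$.
\end{lem}

\begin{proof}
Conjugation of partitions only permutes the variables, so it suffices to treat $*$. Fix a height $j$. We split the sum in \eqref{eq:conv} according to the sets $I,J\subset\{1,\dots,j\}$ of indices $i$ for which $m_i$ occurs in $\ga$ and in $\gb$, respectively. Let $F^I$ be the series in which the coefficient of $\prod_{i\in I}t_i^{n_i}\prod_{i\le j}x_i^{d_i}$ is the value of $F$ at the partition with parts $m_i$ and multiplicities $n_i$ $(i\in I)$. Define $G^J$ in the same way. The contribution of $(I,J)$ is the product of $F^I$ and $G^J$, taken in the usual sense in the $t_i$ and coefficientwise in the $x_i$.

The series $F^I$ arises from a component of $F$ by multiplying by $x_i/(1-x_i)$ for the indices $i$ preceding $I$, and by repeatedly applying the operator
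\[
x^d\longmapsto\sum_{\substack{d'+d''=d\\ d',d''\ge1}}x'^{\,d'}x''^{\,d''}=x'x''\,\frac{x'^{\,d-1}-x''^{\,d-1}}{x'-x''}.
\]
This is a divided difference. Hence $F^I$ is holomorphic when all variables lie in $D$, and it depends continuously on $F$.

The series $G^J$ is a finite sum of terms $R(t)\prod_i\big(\sum_{d\ge1}P_i(d)x_i^d\big)$. Here $R$ is holomorphic for $t_i\in D$, and each $P_i$ is either a polynomial or is supported at one point. Coefficientwise multiplication by $P_i$ is the operator $P_i(x_i\,\partial/\partial x_i)$ in the first case. In the second case it extracts one term of the Taylor series in $x_i$. Both operations are continuous.
\end{proof}

\begin{lem}\label{lem:decay}
If $c_N=O(r^N)$ for some $r<1$, then $F\mapsto\sum_\gl F(\gl)c_{|\gl|}$ is a continuous linear form on $\calO_\ell$.
\end{lem}

\begin{proof}
Choose $R<1$ with $R^2>r$. The degree of $\delta_\gl$ is at most $2|\gl|$. By Cauchy's inequality, $|F(\gl)|$ is at most $R^{-2|\gl|}$ times the maximum of $|F|$ on the polydisc of radius $R$. Since $\sum_\gl(r/R^2)^{|\gl|}$ converges, the lemma follows.
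\end{proof}

\begin{thm}\label{thm:slit}
Let $\ell\ge2$. An element of $\fA$ of height at most $\ell$ is a relation if and only if it is the limit on $\Omega_0$ of a sequence in $\DS_\ell$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:decay}, $\zq$ is continuous on $\calO_\ell$ for each $|q|<1$. So every such limit is a relation. For the converse, let $L$ be a continuous linear form on $\calO_\ell$ that vanishes on $\DS_\ell$. We will show that $L$ kills every relation of height at most $\ell$.

Let $\ell'+\ell''\le\ell$. The identity $L(F*G)=L(F\sha G)$ holds for words $F\in\calO_{\ell'}$ and $G\in\calO_{\ell''}$. By Lemma~\ref{lem:cont} and density it holds for every $F\in\calO_{\ell'}$ when $G$ is a word. Now fix $F=\delta_\ga$ and apply the same argument to $G$. We obtain
\[
L(\delta_{\ga\cup\gb})=L(\delta_{\ga+\gb})\qquad\text{whenever }\hgt\ga+\hgt\gb\le\ell .
\]
By \eqref{eq:ht}, this gives $L(\delta_\gl)=L(\delta_{\gl'})$ for every $\gl$ of height at most $\ell$ with at least two parts. Repeating the step $\gl\mapsto\gl'$, we reach a partition with one part. Hence there are numbers $c_N$ with
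\[
L(\delta_\gl)=c_{|\gl|}\qquad(\hgt\gl\le\ell).
\]

We claim that $c_N$ decays exponentially. By continuity there is a compact set $K\subset D$ such that $|L(F)|$ is bounded by a constant times the maximum of $|F|$ for variables in $K$. We may assume that $K$ is star-shaped. Fix integers $0\le a<M$. For $n\ge1$ consider the partition with $n$ parts $M$ and, if $a>0$, one more part $a$. Its monomial is $t_1^n$ times a monomial independent of $n$. By the Hahn--Banach and Riesz theorems there is therefore a complex measure $\mu_{M,a}$ on $K$ with $c_{Mn+a}=\int t^n\,d\mu_{M,a}$ for all $n\ge1$. For small $z$ we get
\[
\sum_{N\ge M}c_Nz^N=\sum_{a=0}^{M-1}z^a\int_K\frac{tz^M}{1-tz^M}\,d\mu_{M,a}(t).
\]
Thus $\sum c_Nz^N$ extends holomorphically to each of the open sets
\[
U_M=\{z\in\CC:\ tz^M\ne1\text{ for all }t\in K\}.
\]
These sets are star-shaped, so the extensions agree on their intersections. If $|z|=1$, then suitable powers $z^{-M}$ are arbitrarily close to $1$. Since $1\notin K$, the point $z$ lies in some $U_M$. So the $U_M$ cover the closed unit disc, and $\sum c_Nz^N$ has radius of convergence greater than $1$. This proves the claim.

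By Lemma~\ref{lem:decay} and the density of the $\delta_\gl$, we now have
\[
L(F)=\sum_{N\ge0}c_N\sum_{|\gl|=N}F(\gl)\qquad(F\in\calO_\ell).
\]
If $F$ is a relation, each inner sum vanishes by Lemma~\ref{lem:part}. The Hahn--Banach theorem shows that $F$ is a limit of elements of $\DS_\ell\otimes\CC$. Finally $\Omega_0$ is stable under complex conjugation, so we may replace the coefficients by their real parts and then by nearby rational numbers.
\end{proof}

\section{Duality relations}\label{sec:duality}

We now show that $\Omega_0$ cannot be enlarged. The obstruction is a duality relation, and the next proposition explains why we look for it in height at least two.

\begin{prop}
For all $a,b\ge1$ we have $\rho^ay^b-\rho^by^a\in\fJ$.
\end{prop}

\begin{proof}
For the product $*$, the words $(\rho y)^j$ and $\rho^ky$ behave as elementary symmetric functions and power sums. Newton's formula thus writes $\rho^ky$ as a $*$-polynomial in the self-dual words $(\rho y)^j$. Applying $\vee$, we see that $\rho y^k$ is the same polynomial for $\sha$. So $\rho^ky-\rho y^k\in\fJ$. As functions of $(m,n)=(m_1,n_1)$ in height one, these elements span the same space as the $n^k-m^k$.

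By \eqref{eq:conv}, multiplication by $|\gl|$ is a derivation of $\fA$ for both products, so it preserves $\fJ$. Hence $\fJ$ contains all $(mn)^j(n^k-m^k)$. These span the antisymmetric polynomials, and $\rho^ay^b-\rho^by^a$ is one of them.
\end{proof}

We recall some facts about the classical DBSFs. Let $V=\CC\langle\!\langle e_0,e_1\rangle\!\rangle$, with $e_0,e_1$ primitive. The group-like series without linear terms form a group $\calG$ under
\[
g\circledast g'=g'(ge_0g^{-1},e_1)\,g=g\,g'(e_0,g^{-1}e_1g).
\]
Racinet's double shuffle group $\mathsf{DMR}_0(\CC)$ is a subgroup of $\calG$ \cite{Rac}. Its Lie algebra contains homogeneous Lie polynomials $\sigma_3,\sigma_5$ of degrees $3,5$ whose parts linear in $e_1$ are $\mathrm{ad}_{e_0}^2(e_1)$ and $\mathrm{ad}_{e_0}^4(e_1)$. They generate a free Lie algebra under the bracket $\{\,,\}$ of $\calG$, by Brown's theorem \cite{Bro}. Let $\Phi\in\calG$ be the Knizhnik--Zamolodchikov associator \cite{Dri}, evaluated at $e_0/2\pi i$ and $e_1/2\pi i$. Put
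\[
X_0=e^{e_0},\quad X_1=e^{e_1},\quad \xi_0=X_0-1,\quad \xi_1=X_0(1-X_1),\quad Y_n=\xi_0^{n-1}\xi_1 .
\]
Then $V=\CC\langle\!\langle\xi_0,\xi_1\rangle\!\rangle$, and $V/Ve_0$ is identified with $\CC\langle\!\langle Y_1,Y_2,\dots\rangle\!\rangle$. We need the following special case of the results of Enriquez and Furusho on the Betti double shuffle group.

\begin{thm}[{\cite[\S2]{EF1}, \cite[\S\S3--4]{EF3}}]\label{thm:EF}
Let $\gamma\in\mathsf{DMR}_0(\CC)$, and define $g\in\calG$ by $\gamma\circledast\Phi=\Phi\circledast g$. Suppose that $g$ has no terms linear in $e_1$. Then the class of $g$ in $V/Ve_0$ is group-like for the coproduct $Y_n\mapsto\sum_{i=0}^nY_i\otimes Y_{n-i}$, where $Y_0=1$.
\end{thm}

The assumption on $g$ makes the $\Gamma$-factor of \cite{EF3} equal to $1$. To transfer the theorem to $q$-MZVs, define $\chi_g:\fA\to\CC$ by
\begin{equation}\label{eq:chi}
\chi_g(\rho^{a_1}y^{b_1}\cdots\rho^{a_j}y^{b_j})=(-1)^{\sum(b_i-1)}\cdot\big(\text{coefficient of $Y_{a_1}\cdots Y_{a_j}$ in }g\big).
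\end{equation}

\begin{lem}\label{lem:sol}
For $g$ as in Theorem~\ref{thm:EF}, $\chi_g$ is a solution of the DBSFs.
\end{lem}

\begin{proof}
Let $p:\fA\to\fA$ replace each maximal power $y^b$ in a word by $(-1)^{b-1}y$. Then $\chi_g=\chi_g\circ p$. Since $\binom{-1}{b-1}=(-1)^{b-1}$, the map $p$ sets all $m_i$ equal to $0$ in the polynomial function attached to a word. For fixed multiplicities, the first formula in \eqref{eq:conv} is a polynomial identity in the $m_i$. So $p$ is a homomorphism for $*$. On the image of $p$ the product $*$ is dual to the coproduct in Theorem~\ref{thm:EF}. Hence $\chi_g$ is multiplicative for $*$.

Next recall that $\sha$ is the quasi-shuffle product on the letters $\rho f(y)$ with $f\in\Q[y]$. The map $p$ is induced by the ring homomorphism $\Q[y]\to\Q[y]/(y^2+y)$. It carries $\sha$ to the quasi-shuffle product on the two letters $\rho$ and $\rho y$ defined by this quotient ring. If $\xi_0,\xi_1$ are dual to these letters, the dual coproduct is
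\[
1+\xi_0\mapsto(1+\xi_0)\otimes(1+\xi_0),\qquad
\xi_1\mapsto\xi_1\otimes(1+\xi_0)+(1+\xi_0)\otimes\xi_1-\xi_1\otimes\xi_1 .
\]
It makes $1+\xi_0=X_0$ and $1+\xi_0-\xi_1=X_0X_1$ group-like, so it is the coproduct of $V$. As $g$ is group-like, $\chi_g$ is multiplicative for $\sha$.
\end{proof}

\begin{lem}\label{lem:hol}
Suppose in addition that $\gamma$ is the exponential in $\calG$ of a Lie polynomial. Then $\chi_g$ is continuous for convergence on any domain containing $[-1,0]$.
\end{lem}

\begin{proof}
Encode the part of degree $j$ in $e_1$ of a series $F\in V$ by a commutative series $F_j$, sending $e_0^{k_0}e_1\cdots e_1e_0^{k_j}$ to $u_0^{k_0}\cdots u_j^{k_j}$. Let $\calH$ be the set of $F$ for which every $F_j$ is holomorphic on the region $|\operatorname{Im}u_0|,\dots,|\operatorname{Im}u_j|<\pi$. This set is closed under products. It is also closed under replacing $e_1$ by a series $H\in\calH$ with $H_0=0$. Indeed, in both cases each new function is a finite sum of products of the old ones, evaluated at subsets of the variables. Inverses are computed recursively in $j$. So $\calH\cap\calG$ is a subgroup of $\calG$.

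Each $\gamma_j$ is a polynomial, so $\gamma\in\calH$. The function $\Phi_j$ is the upper right entry of the value of $\Phi$ at the matrices $e_0=\operatorname{diag}(u_0,\dots,u_j)$ and $e_1$ equal to the upper shift matrix. This value is the connection matrix between $0$ and $1$ of
\[
2\pi i\,G'(z)=\Big(\frac{e_0}{z}+\frac{e_1}{z-1}\Big)G(z).
\]
Since $e_1$ is nilpotent, it is holomorphic as long as no difference of two $u$'s lies in $2\pi i\Z\setminus\{0\}$. Thus $\Phi\in\calH$, and so $g\in\calH$.

Now substitute $e_1=\log(1-e^{-e_0}\xi_1)$ and then $e_0=\log(1+\xi_0)$. We find that the series
\[
B_j(v_1,\dots,v_j)=\sum_{a_1,\dots,a_j\ge1}\chi_g(\rho^{a_1}y\cdots\rho^{a_j}y)\,v_1^{a_1-1}\cdots v_j^{a_j-1}
\]
extends holomorphically to $\Omega_0^j$. Let $F$ be a combination of words of height $j$, and put $\widetilde F=F/\prod\rho_iy_i$. By \eqref{eq:chi},
\[
\chi_g(F)=\oint\cdots\oint\widetilde F(\rho_1,-1,\dots,\rho_j,-1)\,B_j(\rho_1^{-1},\dots,\rho_j^{-1})\prod_{k=1}^j\frac{d\rho_k}{2\pi i\rho_k},
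\]
where the contours are large circles. We have $\rho^{-1}\in\Omega_0$ whenever $\rho\notin[-1,0]$. So each contour can be shrunk into any neighborhood of $[-1,0]$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:exotic}
For each $\ell\ge1$ there is a solution $\chi$ of the DBSFs with the following properties.
\begin{enumerate}
\item[(i)] It is continuous for convergence on any domain containing $[-1,0]$.
\item[(ii)] It vanishes on all nonempty words of height at most $\ell$.
\item[(iii)] We have $\chi(\bfw)\ne\chi(\bfw^\vee)$ for some word $\bfw$. If $\ell=1$ one can take $\bfw=\rho^5y\rho^3y$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\psi=\{\sigma_3,\{\sigma_3,\dots,\{\sigma_3,\sigma_5\}\dots\}\}$ with $\ell$ copies of $\sigma_3$. It is nonzero, and all its terms have degree greater than $\ell$ in $e_1$. Let $\gamma$ be its exponential in $\calG$, and let $\gamma\circledast\Phi=\Phi\circledast g$. The law $\circledast$ is compatible with truncation by the degree in $e_1$ and by the total degree. Since $g$ is conjugate to $\gamma$, all terms of $g-1$ have degree greater than $\ell$ in $e_1$, and $g=1+\psi+(\text{terms of higher total degree})$. Put $\chi=\chi_g$. Lemmas~\ref{lem:sol} and~\ref{lem:hol} show that $\chi$ is a solution satisfying (i), and (ii) follows from \eqref{eq:chi}.

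A nonzero Lie polynomial of degree at least $2$ has a term ending in $e_1$. Let $e_0^{a_1-1}e_1\cdots e_0^{a_j-1}e_1$ be such a term of $\psi$, and put $\bfw=\rho^{a_1}y\cdots\rho^{a_j}y$. To first order $e_0=\xi_0$ and $e_1=-\xi_1$, so $\chi(\bfw)\ne0$. On the other hand $\bfw^\vee=\rho y^{a_j}\cdots\rho y^{a_1}$, so $\pm\chi(\bfw^\vee)$ is the coefficient of $\xi_1^j$ in $g$. It vanishes because $g(0,e_1)=1$.

Let $\ell=1$. In the notation of Lemma~\ref{lem:hol}, the part of $\{\sigma_3,\sigma_5\}$ quadratic in $e_1$ is $\pm(A-B)(B-C)(C-A)$, where $A=(u_0-u_1)^2$, $B=(u_1-u_2)^2$ and $C=(u_2-u_0)^2$. At $u_2=0$ this equals
\[
\pm u_0u_1(u_1^2-u_0^2)(2u_0^2-5u_0u_1+2u_1^2).
\]
The coefficient of $u_0^4u_1^2$ is $\pm5$, so we may take $(a_1,a_2)=(5,3)$.
\end{proof}

\begin{cor}\label{cor:main}
Let $\Omega$ be a star-shaped domain. Every relation is a limit on $\Omega$ of linear combinations of DBSFs if and only if $-1\notin\Omega$.

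If $-1\in\Omega$, the relation \eqref{eq:wt8} is not even a limit on $\Omega$ of elements of $\fJ$. In particular it does not belong to $\fJ$. More generally, for each $\ell$ some duality relation lies outside the ideal generated by the DBSFs and all relations of height at most $\ell$.
\end{cor}

\begin{proof}
If $-1\notin\Omega$, then $\Omega\subset\Omega_0$ and Theorem~\ref{thm:slit} applies. If $-1\in\Omega$, then $[-1,0]\subset\Omega$. The kernel of the solution $\chi$ in Theorem~\ref{thm:exotic} is an ideal that is closed under limits on $\Omega$. It contains the DBSFs. Since relations have no constant term, it also contains all relations of height at most $\ell$. But it does not contain $\bfw-\bfw^\vee$, which for $\ell=1$ is \eqref{eq:wt8}.
\end{proof}

\section{Nonnegative solutions of the DBSFs}\label{sec:positive}

By \eqref{eq:Zhao}, each $q\in[0,1)$ gives a solution of the DBSFs that is nonnegative on the words of every type. We show that for types I and II there are no others.

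\begin{thm}\label{thm:positive}
Let $\tau=\mathrm I$ or $\mathrm{II}$. Let $\chi:\fA\to\R$ be a solution of the DBSFs that is nonnegative on all words of type $\tau$. Then there is a unique $q\in[0,1)$ such that $\chi=\zq$ on all words of type $\tau$.
\end{thm}

In the next lemma we use only the stuffle product. Put $h=1+\rho$ if $\tau=\mathrm I$ and $h=1$ if $\tau=\mathrm{II}$. The nonempty words of type $\tau$ are then the $[h\rho^{a_1+1}|h\rho^{a_2}|\cdots|h\rho^{a_d}]$ with $a_i\ge0$. Set $M=\chi([h\rho])+1$.

\begin{lem}\label{lem:measure}
There are positive measures $\nu_d$ on $(0,M]\times[0,M]^{d-1}$ with the following properties. The integrals
\[
\langle f_1|\cdots|f_d\rangle=\int f_1(\rho_1)\cdots f_d(\rho_d)\,d\nu_d
\]
converge for all bounded Borel functions $f_i$ with $f_1(\rho)=O(\rho)$. They satisfy the stuffle product formula, and they agree with $\chi$ on the words of type $\tau$.
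\end{lem}

\begin{proof}
Consider the space spanned by the words of type $\tau$ with $d$ of their letters marked. Let $R_i$ multiply the $i$-th marked letter by $\rho$. Let $S$ be the stuffle product with the unmarked word $[h\rho]$, where a letter keeps its mark when it is merged. These operators commute. Merging multiplies a letter by $h\rho$, which is $\rho$ or $\rho+\rho^2$. So $S-\sum R_i$ has nonnegative coefficients. Let $\bfw=[h\rho|h|\cdots|h]$ with all $d$ letters marked. Since $\chi\circ S=(M-1)\chi$, we have
\[
\chi\Big(R_1^{a_1}\cdots R_d^{a_d}\big(M-\textstyle\sum R_i\big)^n\bfw\Big)
=\chi\Big(R_1^{a_1}\cdots R_d^{a_d}\big(1+S-\textstyle\sum R_i\big)^n\bfw\Big)\ge0
\]
for all $a_i,n\ge0$. By Hausdorff's moment theorem for a simplex, there is a finite positive measure $\mu_d$ on $[0,M]^d$ such that
\[
\chi([h\rho g_1|hg_2|\cdots|hg_d])=\int g_1(\rho_1)\cdots g_d(\rho_d)\,d\mu_d
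\]
for all polynomials $g_i$. The stuffle formula becomes an identity between such integrals that is linear in each $g_i$. It therefore extends to bounded Borel functions $g_i$.

Take $g_1$ to be the indicator function of $\{0\}$ and the other $g_i$ equal to $1$, and multiply this word by itself. In each term only one factor $\rho$ is absorbed by the first letter, so the integrand contains the factor $\rho g_1(\rho)=0$. Hence $\mu_d(\rho_1=0)=0$, and we may put $\nu_d=\mu_d/(\rho_1h(\rho_1)\cdots h(\rho_d))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
In both cases the integrals of Lemma~\ref{lem:measure} agree with $\chi$ on the words of type I. We use the coordinate $t=\rho/(1+\rho)\le M/(M+1)$ and put
\[
p_n=\int t^n\,d\nu_1,\qquad p_{n_1,n_2}=\int t_1^{n_1}t_2^{n_2}\,d\nu_2\qquad(n,n_1,n_2\ge1).
\]
These numbers decay exponentially.

We first apply the shuffle product in depth two. A polynomial $P(n)$ defines the letter $f_P=\sum_{n\ge1}P(n)t^n\in\rho\,\Q[\rho]$, whose value at $\rho=-1$ is $-P(0)$. So if $P(0)=0$, then $f_P$ is a combination of the $z_k$ with $k\ge2$. By \eqref{eq:conv}, the product $[f_P]\sha[f_Q]$ is the function
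\begin{equation}\label{eq:depth2}
\begin{cases}
(m_1-1)P(n_1)Q(n_1)&\text{in height }1,\\
P(n_1+n_2)Q(n_1)+P(n_1)Q(n_1+n_2)&\text{in height }2 .
\end{cases}
\end{equation}
Let $W(n,n')$ be a symmetric polynomial divisible by $nn'(n-n')^2$. Write it as $\sum P_i(n)Q_i(n')$ with $P_i(0)=Q_i(0)=0$. Then $\sum[f_{P_i}]\sha[f_{Q_i}]$ is the function $2W(n_1+n_2,n_1)$ in height two. This polynomial is divisible by $n_1n_2$, so it is a combination of words of type I. Applying $\chi$ we get
\[
\sum_{n>n'\ge1}W(n,n')\,\big(p_np_{n'}-p_{n',n-n'}\big)=0 .
\]
Extend the expression in parentheses symmetrically to $n<n'$, and multiply it by $nn'(n-n')^2$. We obtain an exponentially decaying function on $\N^2$ all of whose moments vanish. Such a function is zero. Thus $p_{n_1,n_2}=p_{n_1+n_2}\,p_{n_1}$ for all $n_1,n_2\ge1$. In other words, the restriction $\nu_2^+$ of $\nu_2$ to $t_2>0$ is the image of $\nu_1\otimes\nu_1$ under $(t,t')\mapsto(tt',t)$. In particular it is concentrated on $t_1<t_2$.

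By the stuffle formula, $\nu_1\otimes\nu_1$ is the sum of $\nu_2^+$, its transpose, and the copy of $\nu_1$ on the diagonal. Restricting to the diagonal, we see that $\nu_1$ is the counting measure of a set $T\subset(0,1)$. This set can accumulate only at $0$. Restricting to $t_1<t_2$ and comparing the two descriptions of $\nu_2^+$, we get
\[
\{t'\in T:\ t'<t\}=tT\qquad(t\in T).
\]
If $T$ is empty put $q=0$. Otherwise put $q=\max T$. Then $T\setminus\{q\}=qT$, and so $T=\{q,q^2,q^3,\dots\}$.

Next, \eqref{eq:depth2} with $P=1$ and $Q=n$ gives $[\rho]\sha[z_2]-[\rho]*[z_2]=[z_2|z_1]-[z_3]$. Hence
\[
\langle z_2|z_1\rangle=\langle z_3\rangle=\zq[z_3]=\zq[z_2|z_1].
\]
The last value is the contribution of $\nu_2^+$ to the first. As the integrand is positive, $\nu_2=\nu_2^+$.

It remains to find $\nu_d$ for $d\ge3$. Multiply the word $[1_{[\varepsilon,M]}|1|\cdots|1]$ with $d$ letters by a word $[1_B]$ or $[1_B|1_{B'}]$ whose integral is zero, where $B$ is bounded away from $0$. All terms of the stuffle product are nonnegative, so they all vanish. Among them are the terms in which $1_B$ and $1_{B'}$ are merged with any prescribed letters $i<j$. Letting $\varepsilon\to0$, we conclude that $\nu_d$ is concentrated on the tuples $t_1<\dots<t_d$ of elements of $T$. Multiplying the indicator functions of the $d$ points $t_i$ shows that each such tuple has mass $1$. Therefore $\langle f_1|\cdots|f_d\rangle=\zq[f_1|\cdots|f_d]$. Finally, $q$ is unique because $\zq[z_2]$ is strictly increasing in $q$.
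\end{proof}

\section{Conclusions}

The DBSFs \eqref{eq:Zhao} determine all $\Q$-linear relations among $q$-MZVs in three senses. Every relation is an infinite sum of DBSFs of no larger weight. Every relation is a locally uniform limit of DBSFs on the slit plane. Every nonnegative solution of type I or II is given by $q$-MZVs. In none of these statements is duality needed. With finite sums the situation is different: by Corollary~\ref{cor:main} the DBSFs do not imply duality, even together with all relations of bounded height.

The words of type $\tI$ span $\fA$, so our DBSFs are the regularized DBSFs of \cite[Conjecture~10.2]{Zhao}. That conjecture is therefore true in each of the three senses above. We have not proved it in its original form, which asks for finite sums. The duality relations violated in Section~\ref{sec:duality} are not of type I, so they do not disprove it either.

\end{document}
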